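\documentclass[reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb, enumerate}
\usepackage[colorlinks=true,linkcolor=blue, citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pd}{\partial}
\newcommand{\od}{\,\mathrm{d}}
\newcommand{\ez}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Deformations of finite elastic energy]{Boundary values of planar deformations of finite elastic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35, 74B20; secondary: 30C62.}
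\keywords{Sobolev homeomorphism, trace theorem, nonlinear elasticity, hyperbolic metric}

\begin{document}

\begin{abstract}
The energy of an elastic deformation blows up when the Jacobian determinant tends to zero. A Sobolev homeomorphism with given boundary values therefore need not have finite energy. Which parametrizations of a Jordan curve are boundary values of deformations of finite energy?

For Lipschitz domains we answer this for every rank-one convex stored energy that satisfies Ball's growth conditions. The criterion is the convergence of two Douglas-type integrals, with integrands computed from the energy.

For neo-Hookean energies we give a necessary and sufficient condition on an arbitrary Jordan domain. We deduce the optimal integrability of the hyperbolic distance under which every parametrization has an extension of finite energy.
\end{abstract}
\maketitle

\section{Introduction}

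Let $\phi\colon\pd\D\to\pd\Omega$ be a homeomorphic parametrization of the boundary of a bounded Jordan domain $\Omega\subset\C$. All parametrizations in this paper are sense-preserving. The Jordan--Schoenflies theorem extends $\phi$ to a homeomorphism $f\colon\overline\D\to\overline\Omega$, but says nothing about derivatives. If the disk is an elastic body whose boundary is displaced by $\phi$, then one needs an extension of finite energy
$$\E_W(f)=\int_\D W(Df(z))\od z,$$
where $W$ is the stored energy function of the material. We determine when there is one: for general $W$ when $\Omega$ is a Lipschitz domain (Theorem \ref{main}), and for neo-Hookean $W$ when $\Omega$ is arbitrary (Theorem \ref{jordan}).

The case $W(F)=|F|^p$ is by now well understood. Here and below $|F|$ is the operator norm. Without injectivity, the answer is Gagliardo's trace theorem \cite{Ga}. For $\Omega=\D$ and $p<2$ every $\phi$ has a homeomorphic $W^{1,p}$-extension \cite{Ve}, while for general $\Omega$ this fails already for $p=1$ \cite{Zha}. Bouchala, J\"a\"askel\"ainen, Koskela, Xu and Zhou found a sharp sufficient condition in terms of the hyperbolic distance $h_\Omega$.

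\begin{theorem}{\cite[Theorem 1.2]{BJKXZ}}\label{old1}
If $h_\Omega(\cdot,z_0)\in L^q(\Omega)$ for some $z_0\in\Omega$ and $q>1$, then every parametrization of $\pd\Omega$ has a homeomorphic $W^{1,p}$-extension for $1\le p<2$.
\end{theorem}

Koski, Onninen and Xu then characterized the individual parametrizations. Let $d_\Omega$ denote the internal distance, the infimum of the lengths of curves that join two points and, apart from their endpoints, lie in $\Omega$.

\begin{theorem}{\cite[Theorem 1.1]{KOX}, see also \cite[Theorem A]{KLZZ}}\label{old2}
For $1<p<\infty$, a parametrization $\phi$ has a homeomorphic $W^{1,p}$-extension if and only if
\begin{equation}\label{douglas}
\int_{\pd\D}\int_{\pd\D}\frac{d_\Omega(\phi(x),\phi(x'))^p}{|x-x'|^p}\,|\mathrm dx|\,|\mathrm dx'|<\infty.
\end{equation}
\end{theorem}

The case $p=1$ was settled in \cite{KLZZ}. The energy of an elastic material, however, must also penalize compression: $W(F)\to\infty$ as $\det F\to0$. The model case is the neo-Hookean energy
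$$W_{p,s}(F)=|F|^p+(\det F)^{-s},\qquad 1<p<\infty,\quad 0<s<\infty.$$
The results above give no lower bound for the Jacobian determinant.

Let $GL^+$ be the set of $2\times2$ matrices with positive determinant. By a \emph{stored energy} we mean a function $W\colon GL^+\to(0,\infty)$ such that
\begin{enumerate}[(W1)]
\item $W$ is convex on each segment in $GL^+$ whose endpoints differ by a matrix of rank one;
\item $W(PF)+W(FP)\le C_0W(F)$ whenever $F\in GL^+$ and $|P-\mathrm{Id}|\le1/2$.
\end{enumerate}
Polyconvex and quasiconvex energies satisfy (W1). Condition (W2) is the integrated form of Ball's growth conditions $|DW(F)F^T|+|F^TDW(F)|\le C(W(F)+1)$ from \cite{Ba02}, after adding a constant to $W$. It holds for the compressible neo-Hookean, Mooney--Rivlin and Ogden materials with volumetric terms of power or logarithmic growth. Isotropy and coercivity are not assumed. A \emph{deformation} is a continuous map $f\colon\overline\D\to\C$ of class $W^{1,1}_{\rm loc}(\D,\C)$ that is injective outside a null set and has $\det Df>0$ almost everywhere.

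Given $\lambda>0$, let $N$ be the integer part of $\log_2^+(1/\lambda)$. We define the \emph{compression profile} of $W$ by
\begin{equation}\label{profile}
\Psi_W(\lambda)=\inf\ \sum_{d=0}^{N}\sigma_d\,W\begin{pmatrix}2^{-d}/\sigma_d&0\\0&2^{-d}\tau_d\end{pmatrix},
\end{equation}
where the infimum is over all $\sigma_d,\tau_d\in(0,1]$ with $\sum_d\sigma_d\le1$. To interpret this, let a boundary arc of unit length be compressed to length $\lambda$. The material next to the arc must then cross the half-annuli of radii $2^{-d}$, $0\le d\le N$, around the image. A layer of thickness $\sigma_d$ is spent on the $d$th of these, and it occupies the proportion $\tau_d$ of it. We also need the profile of
$$W^*(F)=\det F\cdot W(F^{-1}),$$
which is the energy written in terms of the inverse map.

\begin{theorem}\label{main}
Let $W$ be a stored energy, $\Omega$ a Lipschitz Jordan domain and $\phi\colon\pd\D\to\pd\Omega$ a parametrization. The following are equivalent.
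\begin{enumerate}[(i)]
\item $\phi$ is the boundary value of a deformation $f$ with $\E_W(f)<\infty$.
\item $\phi$ has a homeomorphic extension $f\in W^{1,1}(\D,\C)$, locally bi-Lipschitz in $\D$, with $\E_W(f)<\infty$.
\item The following two integrals are finite:
\begin{align*}
\mathcal I&=\int_{\pd\D}\int_{\pd\D}\Psi_W\left(\frac{|\phi(x)-\phi(x')|}{|x-x'|}\right)|\mathrm dx|\,|\mathrm dx'|,\\
\mathcal I^*&=\int_{\pd\Omega}\int_{\pd\Omega}\Psi_{W^*}\left(\frac{|\phi^{-1}(y)-\phi^{-1}(y')|}{|y-y'|}\right)|\mathrm dy|\,|\mathrm dy'|.
\end{align*}
\end{enumerate}
In (ii) one can have $\E_W(f)\le C(W,\Omega)(1+\mathcal I+\mathcal I^*)$.
\end{theorem}

By a bi-Lipschitz change of variables, the disk can be replaced by any Lipschitz Jordan domain. For the usual materials the profiles are easy to compute. From now on we write
\begin{equation}\label{r}
r=\frac{p(1+s)}{p+s}\in(1,p).
\end{equation}

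\begin{corollary}\label{ogden}
Let $\Omega$ be a Lipschitz Jordan domain and let $W(F)$ be comparable to $W_{p,s}(F)+(\det F)^m$ for some $m\ge1$. Then $\phi$ has a homeomorphic extension of finite energy if and only if $\phi\in W^{1-1/p,p}(\pd\D)$ and $\phi^{-1}\in W^{1-1/r,r}(\pd\Omega)$.
\end{corollary}

By \cite{Ve}, the condition on $\phi^{-1}$ is automatic if $r<2$, that is, if $s(p-2)<p$. In particular, for $p=2$ the classical Douglas condition already guarantees a deformation of finite neo-Hookean energy.

For $W_{p,s}$ we can dispense with all regularity of the boundary. Fix a Riemann map $R\colon\overline\D\to\overline\Omega$. For a dyadic arc $J\subset\pd\D$ with midpoint $c_J$ and length $|J|$, set
$$z_J=\Big(1-\frac{|J|}{4\pi}\Big)c_J,\qquad \ell_J=\dist(R(z_J),\pd\Omega).$$

\begin{theorem}\label{jordan}
Let $\Omega$ be any Jordan domain and $\phi\colon\pd\D\to\pd\Omega$ a parametrization. For $1<p<\infty$ and $s>0$ the following are equivalent.
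\begin{enumerate}[(i)]
\item $\phi$ has a homeomorphic Sobolev extension of finite $W_{p,s}$-energy.
\item $\phi$ has a homeomorphic extension in $W^{1,p}(\D,\C)$, and $\phi^{-1}$ has a continuous extension to $\overline\Omega$ in $W^{1,r}(\Omega,\C)$.
\item $\phi$ satisfies \eqref{douglas} and, with the sum over all dyadic arcs,
\begin{equation}\label{dual}
\sum_J\ell_J^{\,2-r}\,\big|\phi^{-1}(R(J))\big|^r<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

This yields the counterpart of Theorem \ref{old1} for elastic energies.

\begin{theorem}\label{hyp}
Let $1<p<2$ and $s>0$. Suppose that $h_\Omega(\cdot,z_0)\in L^q(\Omega)$ for some
$$q>q_0:=\frac{r}{2-r}=\frac{p(1+s)}{p+(2-p)s}.$$
Then every parametrization of $\pd\Omega$ has a homeomorphic extension of finite $W_{p,s}$-energy.
\end{theorem}

As $s\to0$, the exponent $q_0$ tends to the exponent $1$ of Theorem \ref{old1}. It is optimal for all $p$ and $s$.

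\begin{theorem}\label{counterex}
For $1<p<2$ and $s>0$ there are a Jordan domain $\Omega$ with $h_\Omega(\cdot,z_0)\in L^{q_0}(\Omega)$ and a parametrization of $\pd\Omega$ that has no homeomorphic extension of finite $W_{p,s}$-energy.
\end{theorem}

Earlier work on energies that involve the determinant treats particular integrands. Astala, Iwaniec, Martin and Onninen \cite{AIMO} characterized the circle homeomorphisms that have an extension of integrable distortion. This is the case $W(F)=|F|^2/\det F$, where $\Psi_W$ is logarithmic. Koski and Onninen \cite{KO} characterized the boundary values of bi-Sobolev self-maps of the disk, and Zhu \cite{Zhu} considered Orlicz--Sobolev classes. Karafyllia and Ntalampekos \cite{KN} gave sufficient conditions for other distortion functionals. The integrability of the inverse map that lies behind the exponent \eqref{r} is classical, see \cite{Ba81,IOPR}. In Section \ref{s4} we use hyperbolic geodesics in the manner of \cite{BJKXZ,KOX}.

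The existence theorems of nonlinear elasticity \cite{Ba77,Ci} assume that some map with the prescribed boundary values has finite energy. Our results turn this assumption into a condition on the boundary data in the planar displacement problem. The main step is to grow the deformation layer by layer, with the thickness of each layer prescribed independently in the disk and in the target. We do not treat higher dimensions or energies that violate (W2).

\section{Construction of the extension}\label{s2}

We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Unless stated otherwise, the constants depend only on $W$.

\subsection{The energy of a cell}
For $L,A,B>0$ set
$$G(L,A,B)=A\,W\big(\diag(L/A,\,B/L)\big).$$
One should think of a piece of material of area $A$, whose image has area $B$, and over which $|Df|$ has integral $L$.

\begin{lemma}\label{lG}
The function $G$ is homogeneous of degree one, $W(F)\sim G(|F|,1,\det F)$, and the following hold.
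\begin{enumerate}[(a)]
\item There is $\kappa\ge1$ such that $G$ changes by a factor $\lesssim M^\kappa$ when each variable changes by a factor of at most $M\ge1$.
\item On the convex cone $\mathcal C(\lambda,M)=\{\lambda A\le ML,\ B\le M\lambda L\}$, the function $G$ is comparable to a convex function that is homogeneous of degree one. Hence $G(\int v\od\nu)\lesssim\int G(v)\od\nu$ for every measure $\nu\neq0$ and integrable $v$ with values in this cone. The constants depend on $M$ but not on $\lambda>0$.
\item Let $(L,A,B)\in\mathcal C(\lambda,1)$ and let $F$ be upper triangular with $F_{11}\sim\lambda$, $F_{22}\sim B/(\lambda A)$ and $|F_{12}|\lesssim L/A$. Then $A\,W(F)\lesssim G(L,A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A matrix $P\in GL^+$ with $|P|,|P^{-1}|\le M$ is a product of $\lesssim1+\log M$ matrices within $1/2$ of the identity. By (W2), multiplication by $P$ from either side changes $W$ by at most a constant times a fixed power of $M$. This gives (a). By the singular value decomposition it also shows that $W$ takes comparable values at matrices with comparable norms and comparable determinants.

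Let $F_\lambda(t,j)=\left(\begin{smallmatrix}\lambda&t\\0&j/\lambda\end{smallmatrix}\right)$. These matrices have the same first column, so $W(F_\lambda(t,j))$ is convex in $(t,j)\in\R\times(0,\infty)$ by (W1). Therefore $A\,W(F_\lambda(L/A,B/A))$ is convex and homogeneous in $(L,A,B)$. On $\mathcal C(\lambda,M)$, the matrices $F_\lambda(\pm L/A,B/A)$ and $\diag(L/A,B/L)$ have determinant $B/A$ and norm $\sim L/A$. This proves (b). In (c) we have $W(F)\sim W(F_\lambda(t,B/A))$ for some $|t|\le CL/A$. By convexity this is at most the larger of the values at $t=\pm CL/A$.
\end{proof}

The sum in \eqref{profile} equals $\sum_dG(2^{-d},\sigma_d,4^{-d}\tau_d)$. The profile is nonincreasing. Halving all $\sigma_d$ and repeating the last pair $(\sigma_N,\tau_N)$, we see from (a) that
\begin{equation}\label{doubling}
\Psi_W(\lambda/2)\lesssim\Psi_W(\lambda).
\end{equation}
The function $G^*$ associated with $W^*$ satisfies
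\begin{equation}\label{sym}
G^*(L,A,B)=B\,W\big(\diag(A/L,L/B)\big)\sim G(L,B,A),
\end{equation}
so that (a) and \eqref{doubling} hold for $W^*$ as well.

\subsection{Smoothing the boundary map}
Let $\psi\colon\R\to\R$ be an increasing homeomorphism with $\psi(x+1)=\psi(x)+1$. We smooth its graph in a way that treats $\psi$ and $\psi^{-1}$ alike. The scale is measured by the product of the lengths of an interval and of its image. We say that a point of an interval $S$ is \emph{well inside} $S$ if its distance to the endpoints is $\gtrsim|S|$.

\begin{lemma}\label{lsmooth}
For each integer $n\ge0$ there are a number $P_n\ge2$, $P_n$-periodic Lipschitz functions $a_n,b_n\colon\R\to(0,1]$, and $C^1$-diffeomorphisms $X_n,Y_n$ of $\R$ that increase by $1$ over each period, with the following properties.
\begin{enumerate}[(i)]
\item $a_nb_n=2^{-n}$, $|(\log a_n)'|\le1$, $X_n'\sim a_n$ and $Y_n'\sim b_n$.
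\item For each $\mu\in\R$ there is an interval $S=S_n(\mu)$ with $a_n(\mu)\le|S|\lesssim a_n(\mu)$ and $b_n(\mu)\le|\psi(S)|\lesssim b_n(\mu)$, such that $X_n(\mu)$ is well inside $S$ and $Y_n(\mu)$ is well inside $\psi(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $n$. For each $\xi\in\R$ there is a unique $\eta>\xi$ such that
$$a=\eta-\xi\quad\text{and}\quad b=\psi(\eta)-\psi(\xi)\quad\text{satisfy}\quad ab=2^{-n}.$$
It is a continuous increasing function of $\xi$. By periodicity $a,b\le1$. The functions $\log a$ and $\log b$ are continuous and of locally bounded variation, and their sum is constant. Hence we have an identity of measures
$$\mathrm d\mu:=\frac{\mathrm d\xi}a+\frac{\mathrm d\psi(\xi)}b=\frac{\mathrm d\eta}a+\frac{\mathrm d\psi(\eta)}b.$$
Take $\mu$ as the new variable. It increases by some $P\ge2$ when $\xi$ increases by $1$. The derivatives of $\xi$ and $\eta$ lie in $[0,a]$, and those of $\psi(\xi)$ and $\psi(\eta)$ lie in $[0,b]$. In particular $|a'|\le a$.

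We claim that $\xi+\eta$ increases by at least $a(\mu)/2$ on $[\mu,\mu+4]$. This is clear if $a$ deviates from $a(\mu)$ by $a(\mu)/2$ somewhere on this interval. Otherwise $a\ge a(\mu)/2$ and $b\ge2b(\mu)/3$ there, so the increments satisfy
$$4\le\frac{2\,\Delta\xi}{a(\mu)}+\frac{3\,\Delta\psi(\xi)}{2\,b(\mu)}.$$
Then $\Delta\xi\ge a(\mu)$ or $\Delta\psi(\xi)\ge b(\mu)$. Either inequality means that $\xi(\mu+4)\ge\eta(\mu)$, which proves the claim. Symmetrically, $\psi(\xi)+\psi(\eta)$ increases by at least $b(\mu)/2$. Set
$$X(\mu)=\frac18\int_\mu^{\mu+4}(\xi+\eta),\qquad Y(\mu)=\frac18\int_\mu^{\mu+4}\big(\psi(\xi)+\psi(\eta)\big),$$
and $S(\mu)=[\xi(\mu),\eta(\mu+4)]$. Then (i) follows from the claim. Further, $X(\mu)$ is an average of midpoints of subintervals of $S$ of length $\sim a(\mu)$, and likewise for $Y(\mu)$. This gives (ii).
\end{proof}

Define $\psi_n=Y_n\circ X_n^{-1}$, $\bar a_n=a_n\circ X_n^{-1}$ and $\bar b_n=b_n\circ Y_n^{-1}$. The functions $\bar a_n,\bar b_n$ are uniformly Lipschitz. To compare different $n$, let $\alpha_\ez(x)$ be the unique $\rho>0$ with
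$$\rho\,|\psi([x-\rho,x+\rho])|=\ez,$$
and define $\beta_\ez(y)$ in the same way from $\psi^{-1}$. The function $\alpha_\ez$ is $1$-Lipschitz, increases with $\ez$, and satisfies $\alpha_1\le1$ and $\alpha_{M\ez}\le M\alpha_\ez$ for $M\ge1$. It tends uniformly to $0$ as $\ez\to0$. Testing the radii $c|S|$ and $|S|$, we find that
\begin{equation}\label{scale}
\alpha_\ez(x)\sim|S|\quad\text{if $x$ is well inside $S$ and } |S|\,|\psi(S)|\sim\ez.
\end{equation}
The same holds for $\beta_\ez$.

\begin{lemma}\label{lcompare}
\begin{enumerate}[(i)]
\item $\bar a_n\sim\alpha_{2^{-n}}$ and $\bar b_n\sim\beta_{2^{-n}}$. In particular $\bar a_{n+1}\sim\bar a_n$, $\bar a_k\lesssim\bar a_n$ for $k\ge n$, and $\bar a_n\to0$ uniformly, and similarly for $\bar b_n$. Moreover, $\psi_n\to\psi$ uniformly.
\item If $x=X_n(\mu)$, then
$$\psi_n'(x)\sim\psi_{n+1}'(x)\sim b_n(\mu)/a_n(\mu),\qquad|\psi_{n+1}(x)-\psi_n(x)|\lesssim b_n(\mu),$$
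and $|Y_n^{-1}(y)-\mu|\lesssim1$ for all $y$ between $\psi_n(x)$ and $\psi_{n+1}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{scale} and Lemma \ref{lsmooth}(ii), since $\psi_n(x)$ and $\psi(x)$ both lie in $\psi(S_n(\mu))$ for $x=X_n(\mu)$. As $\psi_n'\sim2^{-n}\bar a_n^{-2}$, we also get the first claim of (ii).

Let $S=S_n(\mu)\cup S_{n+1}(X_{n+1}^{-1}(x))$. Both intervals contain $x$, so (i) gives $|S|\sim a_n(\mu)$ and $|\psi(S)|\sim b_n(\mu)$. The points $\psi_n(x)$ and $\psi_{n+1}(x)$ are well inside $\psi(S)$, and so is each $y$ between them. By \eqref{scale} for $\psi^{-1}$, we have $\bar b_n(y)\sim b_n(\mu)$ for all such $y$. Since $(Y_n^{-1})'\sim1/\bar b_n$, the remaining claims follow.
\end{proof}

\subsection{Stacking the layers}
We want to place above the real axis layers of prescribed thickness $\bar\sigma_n\bar a_n$, bounded by uniformly Lipschitz graphs. Simply adding the thicknesses does not work, because the slopes add up. Instead, we let each new layer push the earlier ones away from the axis.

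\begin{lemma}\label{lstack}
Let $\bar\sigma_n\colon\R\to(0,1/2]$ be $1$-periodic Lipschitz functions such that $|\bar\sigma_n'|\lesssim\bar\sigma_n/\bar a_n$ and
\begin{equation}\label{pack0}
\sum_{n:\ \rho\le\bar a_n(x)<2\rho}\bar\sigma_n(x)\lesssim1\qquad\text{for all }x\in\R,\ \rho>0.
\end{equation}
Then there are $1$-periodic, uniformly Lipschitz functions $t_n\colon\R\to(0,1]$ with $t_n\lesssim\bar a_n$ and $t_n-t_{n+1}\sim\bar\sigma_n\bar a_n$.
\end{lemma}

\begin{proof}
For fixed $x$, $n$ and $t\ge0$, define
$$u_n=t,\qquad u_{k+1}=u_k+\bar\sigma_k\,(\bar a_k-u_k)_+\quad(k\ge n).$$
This sequence increases and is bounded by $\max\{t,\sup_{k\ge n}\bar a_k\}$. Call its limit $Q_n(t)$ and set $t_n=Q_n(0)$. Then $0<t_n\le1$ and $t_n\lesssim\bar a_n$.

Differentiate with respect to $x$. Almost everywhere on $\{u_k\ge\bar a_k\}$ we have $u_{k+1}'=u_k'$. Elsewhere
$$|u_{k+1}'|\le(1-\bar\sigma_k)|u_k'|+\bar\sigma_k|\bar a_k'|+|\bar\sigma_k'|\,\bar a_k\le(1-\bar\sigma_k)|u_k'|+C\bar\sigma_k.$$
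By induction $|u_k'|\le C$, so $t_n$ is $C$-Lipschitz.

As a function of $t$, the term $u_N$ is piecewise affine. Its slope is the product of $1-\bar\sigma_k$ over those $k<N$ for which $u_k<\bar a_k$. We claim that the sum of $\bar\sigma_k$ over these $k$ is $\lesssim1$. Consider first the indices with $u_k\le\bar a_k/2$, and let $l$ be the last of them. Summing over the earlier ones gives
$$\bar a_l\ge u_l\ge\tfrac12\sum\bar\sigma_k\bar a_k\gtrsim\bar a_l\sum\bar\sigma_k.$$
The remaining indices satisfy $\bar a_k/2<u_k<\bar a_k$. If $k<l$ are two of them, then $\bar a_k/2<u_k\le u_l<\bar a_l\lesssim\bar a_k$. So all these $\bar a_k$ are comparable, and \eqref{pack0} applies. The claim follows.

Hence the slope is $\sim1$, and
$$t_n-t_{n+1}=Q_{n+1}(\bar\sigma_n\bar a_n)-Q_{n+1}(0)\sim\bar\sigma_n\bar a_n.\qedhere$$
\end{proof}

\subsection{The extension}
We use the sense-preserving coordinates
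$$e(x,t)=(1-t/2)e^{2\pi ix},\qquad x\in\R,\quad0\le t\le2,$$
on $\overline\D$. They are locally bi-Lipschitz for $t\le1$, with an absolute constant. We treat two cases together.
\begin{enumerate}[(A)]
\item $W$ is any stored energy, $\Omega=\D$, and $R$ is the identity.
\item $W=W_{p,s}$, and $R$ is a Riemann map onto an arbitrary Jordan domain $\Omega$.
\end{enumerate}
Let $\psi$ be a lift of $R^{-1}\circ\phi$, and set
$$\ell_n(\mu)=b_n(\mu)\,\big|R'\big(e(Y_n(\mu),b_n(\mu))\big)\big|.$$
The curve $\mu\mapsto e(Y_n(\mu),b_n(\mu))$ has bounded hyperbolic speed. By the Koebe distortion theorem \cite[Chapter 1]{Po}, $|(\log\ell_n)'|\lesssim1$.

A \emph{cell} is a pair $c=(n,\mu)$ in which $\mu$ is an integer multiple of $P_n/\lfloor P_n\rfloor\in[1,2)$. We write $a_c,b_c,\ell_c,S_c,x_c,y_c$ for the values of $a_n,b_n,\ell_n,S_n,X_n,Y_n$ at $\mu$. Let $I(c)$ be the half-open dyadic interval containing $x_c$ with $a_c\le|I(c)|<2a_c$. Define $J(c)$ in the same way from $y_c$ and $b_c$. The \emph{level} $d(c)\in\Z$ is given by $|J(c)|=2^{-d(c)}|I(c)|$.

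The length $|I(c)|$ and the level determine $n$ up to a bounded error. For fixed $n$, the points $x_c$ with $a_c\sim|I|$ are $\gtrsim|I|$ apart. The same holds in the target, and hence
\begin{equation}\label{count}
\text{there are $\lesssim1$ cells of a given level with a given $I(c)$, or with a given $J(c)$.}
\end{equation}
All our objects are periodic. Sums over all cells, or over all dyadic intervals, are taken over one period, and dyadic intervals have length at most $1$.

\begin{proposition}\label{pext}
In case (A) or (B), let $\sigma_c,\tau_c\in(0,1]$ be periodic and satisfy
\begin{equation}\label{pack}
\sum_{I(c)=I}\sigma_c\lesssim1,\qquad\sum_{J(c)=J}\tau_c\lesssim1
\end{equation}
for all dyadic intervals $I,J$. Then $\phi$ has a homeomorphic extension $f$, locally bi-Lipschitz in $\D$, with
$$\E_W(f)\le C(W,R)+C(W)\sum_cG(a_c\ell_c,\ \sigma_ca_c^2,\ \tau_c\ell_c^2).$$
In case (A), $f\in W^{1,1}(\D,\C)$.
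\end{proposition}

\begin{proof}
We first smooth the data. Let $c_j=(n,\mu_j)$, $j\in\Z$, be the cells with a given $n$. For a large constant $M$ put $w_j(\mu)=e^{-M|\mu-\mu_j|}$ and
$$\sigma_n(\mu)=\gamma\sum_jw_j(\mu)\sigma_{c_j},\qquad\tau_n(\mu)=\gamma\sum_jw_j(\mu)\tau_{c_j},$$
with a constant $\gamma>0$ so small that $\sigma_n,\tau_n\le1/2$. The logarithms of these functions are $M$-Lipschitz.

The triples $(a_n\ell_n,\sigma_{c_j}a_n^2,\tau_{c_j}\ell_n^2)$, evaluated at $\mu$, lie in $\mathcal C(\ell_n/a_n,1)$. They differ from their values at $\mu_j$ by factors of at most $e^{C|\mu-\mu_j|}$. Since $\sum_jw_j\sim1$, parts (b) and (a) of Lemma \ref{lG} give, for $M>C\kappa$,
\begin{equation}\label{smoothed}
\sum_n\int_0^{P_n}G(a_n\ell_n,\sigma_na_n^2,\tau_n\ell_n^2)\od\mu\lesssim\sum_cG(a_c\ell_c,\sigma_ca_c^2,\tau_c\ell_c^2).
\end{equation}

Next, $\bar\sigma_n=\sigma_n\circ X_n^{-1}$ satisfies \eqref{pack0}. Indeed, suppose that $\bar a_n(x)\sim\rho$ and $m\le|X_n^{-1}(x)-\mu_j|<m+1$. Then $e^{-m}\rho\lesssim a_{c_j}\lesssim e^m\rho$ and $|x_{c_j}-x|\lesssim e^m\rho$. This leaves $\lesssim e^{2m}$ possibilities for $I(c_j)$. By \eqref{pack}, the sum in \eqref{pack0} is $\lesssim\sum_me^{(2-M)m}\lesssim1$.

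Lemma \ref{lstack} now gives heights $t_n(x)$. Applied to $\bar b_n$ and $\bar\tau_n=\tau_n\circ Y_n^{-1}$, it gives heights $v_n(y)$ with $v_n-v_{n+1}\sim\bar\tau_n\bar b_n$. In case (B) we replace $v_n$ by $(v_n+\beta_{2^{-n}})/2$. These functions are still uniformly Lipschitz and at most $1$, and they satisfy
\begin{equation}\label{caseB}
v_{n+1}\sim v_n\sim\bar b_n,\qquad\bar\tau_n\bar b_n\lesssim v_n-v_{n+1}\lesssim\bar b_n.
\end{equation}

Define a map $g$ between the $n$th layers by
$$g\big(x,\ ut_n(x)+(1-u)t_{n+1}(x)\big)=\big(y,\ uv_n(y)+(1-u)v_{n+1}(y)\big),$$
where $y=u\psi_n(x)+(1-u)\psi_{n+1}(x)$ and $0\le u\le1$. These maps are bi-Lipschitz and agree on the common graphs. Transfer $g$ to the disk by $e$. The central region bounded by the curve $e(x,t_0(x))$ is a star-shaped Lipschitz domain containing $\{|z|<1/2\}$, and so is its counterpart in the target. Since $\psi_0'\sim1$, the radially linear extension to the central region is bi-Lipschitz with a uniform constant. Finally $t_n,v_n\to0$ and $\psi_n\to\psi$ uniformly. Thus $g$ extends to a homeomorphism of $\overline\D$, and $f=R\circ g$ has boundary values $\phi$. The central region contributes $C(W,R)$ to the energy.

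Consider a point of the $n$th layer above $x=X_n(\mu)$. Write $a,b,\ell,\sigma,\tau$ for the values at $(n,\mu)$, and put $\theta=(t_n-t_{n+1})(x)\sim\sigma a$ and $\vartheta=(v_n-v_{n+1})(y)$. As the heights are uniformly Lipschitz, the chain rule gives
$$Dg=\begin{pmatrix}1&0\\O(1)&1\end{pmatrix}\begin{pmatrix}\pd_xy&\pd_uy/\theta\\0&\vartheta/\theta\end{pmatrix}\begin{pmatrix}1&0\\O(1)&1\end{pmatrix}.$$
By Lemma \ref{lcompare}(ii) we have $\pd_xy\sim b/a$, $|\pd_uy|\lesssim b$, $\bar b_n(y)\sim b$ and $\bar\tau_n(y)\sim\tau$.

In case (A) we have $\ell=b$ and $\vartheta\sim\tau b$. Lemma \ref{lG}(c) with $\lambda=b/a$ yields
\begin{equation}\label{pointwise}
\sigma a^2\,W(Df)\lesssim G(a\ell,\sigma a^2,\tau\ell^2).
\end{equation}
In case (B), \eqref{caseB} and the Koebe theorem give $|R'\circ g|\sim\ell/b$. Hence $|Df|\lesssim\ell/(\sigma a)$ and $\det Df\gtrsim\tau\ell^2/(\sigma a^2)$, and \eqref{pointwise} follows from the formula for $W_{p,s}$. The area element on the layer is $\theta\od x\od u\sim\sigma a^2\od\mu\od u$. So \eqref{pointwise} and \eqref{smoothed} give the energy estimate.

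In case (A) the same computation gives $\int_\D|Df|\lesssim1+\sum_ca_cb_c$. By \eqref{count}, the cells of level $d\ge0$ contribute $\lesssim\sum_I|I|^2\sum_d2^{-d}<\infty$. The cells of negative level are handled symmetrically.
\end{proof}

For later use, fix an absolute constant $C_1$ such that $\psi(S_c)$ lies in the concentric interval $C_1J(c)$ for all cells. Then
\begin{equation}\label{H}
S_c\subset H(J(c)),\qquad\text{where }H(J)=\psi^{-1}(C_1J).
\end{equation}

\section{Lipschitz domains, Theorem \ref{main}}\label{s3}

There is a sense-preserving bi-Lipschitz map of the plane that takes $\Omega$ onto $\D$, see \cite{Tu}. By (W2) and \eqref{doubling}, composition with it changes $\E_W$, $\mathcal I$ and $\mathcal I^*$ by bounded factors. So we assume that $\Omega=\D$. Clearly (ii) implies (i).

\subsection{Sufficiency}
We prove that (iii) implies (ii) by choosing $\sigma_c,\tau_c$ in case (A) of Proposition \ref{pext}. We treat the cells of level $d(c)\ge0$, using $\mathcal I$. By \eqref{sym}, the cells of negative level are treated in the same way using $\mathcal I^*$, with the roles of the two axes exchanged. In the rest of this subsection all cells have nonnegative level.

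For each dyadic interval $J$ that occurs as $J(c)$, choose periodically a dyadic interval $K(J)$ that meets $H(J)$. Its length is to be the smallest power of two that is at least $\min\{1,|H(J)|\}$. Then $|K(J)|/2<|H(J)|\lesssim|K(J)|$. By \eqref{H},
$$|K(J(c))|=2^{j(c)}|I(c)|\qquad\text{with }j(c)\ge0.$$
For each $K$ that occurs, let $N(K)$ be the largest value of $\log_2(|K|/|J|)$ over all $J$ with $K(J)=K$. It is finite, because $\psi^{-1}$ is uniformly continuous. Note that $d(c)\le N(K)$ if $K(J(c))=K$.

Take $J$ that realizes $N(K)$, and consider the pairs $x,x'\in H(J)$ with $|K|/8\le|x-x'|\le|K|/4$. They form a set of measure $\sim|K|^2$ on which $|\psi(x)-\psi(x')|\lesssim2^{-N(K)}|x-x'|$. These sets have bounded overlap as $K$ varies. By \eqref{doubling},
\begin{equation}\label{sumK}
\sum_K|K|^2\big(1+\Psi_W(2^{-N(K)})\big)\lesssim1+\mathcal I.
\end{equation}

For each $K$ choose $\sigma_d^K,\tau_d^K$, $0\le d\le N(K)$, admissible in \eqref{profile}, so that
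$$\sum_dg_d^K\le1+\Psi_W(2^{-N(K)}),\qquad\text{where }g_d^K=G(2^{-d},\sigma_d^K,4^{-d}\tau_d^K).$$
Let $\delta=1/(2\kappa)$. For a cell $c$ with $K(J(c))=K$, $d(c)=d$ and $j(c)=j$, set
$$\sigma_c=2^{-\delta j}\sigma_d^K,\qquad\tau_c=2^{-\delta j}\tau_d^K.$$

We check \eqref{pack}. If $I(c)=I$ and $j$ are given, then $K$ is one of $\lesssim1$ intervals of length $2^j|I|$ near $I$. For each of these, \eqref{count} and $\sum_d\sigma_d^K\le1$ bound the sum of the $\sigma_c$ by $C2^{-\delta j}$. If instead $J(c)=J$ and $j$ are given, then the level is determined, and the sum of the $\tau_c$ is $\lesssim2^{-\delta j}$. Summing over $j$ gives \eqref{pack}.

Finally, for given $K$, $d$ and $j$ there are $\lesssim2^j$ possible intervals $I(c)$, and hence $\lesssim2^j$ cells. By Lemma \ref{lG}(a), each of them satisfies
$$G(a_cb_c,\sigma_ca_c^2,\tau_cb_c^2)\lesssim4^{-j}|K|^2\,2^{j/2}g_d^K.$$
Summing over $j$, $d$ and $K$ and using \eqref{sumK}, we find that the total is $\lesssim1+\mathcal I$. Proposition \ref{pext} gives (ii) together with the energy estimate.

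\subsection{Necessity}
Let $f$ be a deformation of finite energy with boundary values $\phi$. By the area formula,
\begin{equation}\label{area}
\int_{f^{-1}(E)}\det Df\le|E|\qquad\text{for each Borel set }E.
\end{equation}
Steps 1--4 show that $\mathcal I<\infty$, and Step 5 deals with $\mathcal I^*$.

\subsection*{Step 1: stopping arcs}
Let $\Lambda=2^k$ be a large absolute constant. Let $E_d$ be the union of all open arcs $J\subset\pd\D$ with $|\phi^{-1}(J)|>\Lambda^d|J|$. A finite cover by arcs has a subcover of multiplicity at most two, so $|E_d|\lesssim\Lambda^{-d}$. Fix $d_0$ so large that for $d\ge d_0$ the components of $E_d$ and their preimages have length at most $1/100$. We only consider $d\ge d_0$. Each component $J$ of $E_d$ satisfies
\begin{equation}\label{stop}
|\phi^{-1}(J)|\ge\tfrac12\Lambda^d|J|,\qquad|\phi^{-1}(J')|\le\Lambda^d|J'|\quad\text{for all arcs }J'\supset J.
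\end{equation}
The first inequality follows from the covering property. The second holds because the endpoints of $J$ are not in $E_d$. Set
$$m_d=\sum_J|\phi^{-1}(J)|^2\sim\Lambda^{2d}\sum_J|J|^2,$$
where $J$ runs through the components of $E_d$. This sequence is nonincreasing. We may assume that it is positive, since otherwise $\phi^{-1}$ is Lipschitz and $\mathcal I<\infty$.

Let $D_J$ be the open disk of radius $2|J|$ about the midpoint $c_J$ of $J$. Going through the components of $E_d$ in order of decreasing length, select a maximal family $\mathcal J_d$ with disjoint disks $D_J$. The arcs rejected because of $J$ are disjoint, no longer than $J$, and contained in an arc of length $\lesssim|J|$. Hence
\begin{equation}\label{select}
\sum_{J\in\mathcal J_d}|J|^2\sim\Lambda^{-2d}m_d.
\end{equation}

Let $J\in\mathcal J_d$. Call $\rho\in(|J|,2|J|)$ \emph{good} if the circle of radius $\rho$ about $c_J$ meets no disk $D_{J'}$ for which $J'$ is a component of some $E_{d'}$, $d'>d$. Suppose that such a disk meets $D_J$. If $|J'|>|J|$, then an arc of length $\lesssim|J'|$ contains both $J$ and $J'$, which contradicts \eqref{stop} when $\Lambda$ is large. So all these $J'$ lie in an arc of length $\lesssim|J|$ that contains $J$. By \eqref{stop}, their total length for a given $d'$ is $\lesssim\Lambda^{d-d'}|J|$. We fix $\Lambda$ so large that the good radii have measure at least $|J|/2$.

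\subsection*{Step 2: disjoint sets}
For $J\in\mathcal J_d$ let $I=\phi^{-1}(J)$. Let $U_J$ be the intersection of $\D$ with the disk of radius $20|I|$ about the midpoint of $I$. Define
$$T_d=\bigcup_{J\in\mathcal J_d}T_J,\qquad T_J=\{z\in U_J:\ |f(z)-c_J|\text{ is a good radius}\}.$$
All the sets $T_J$, over all $d$, are pairwise disjoint. With $\lambda=\Lambda^{-d}$ we claim that
\begin{equation}\label{three}
\int_{T_d}|Df|\gtrsim\lambda m_d,\qquad\sum_{d'\ge d}|T_{d'}|\lesssim m_d,\qquad\int_{T_d}\det Df\lesssim\lambda^2m_d.
\end{equation}
The third estimate follows from \eqref{area} and \eqref{select}. The second holds because each component of $E_{d'}$ lies in a component of $E_d$.

For the first, let $\chi(\rho)$ be the measure of the set of good radii less than $\rho$, and put $u=\chi(|f-c_J|)$. Almost everywhere in $U_J$ we have $|\nabla u|\le|Df|\mathbf 1_{T_J}$. The function $u$ vanishes on $I$. It is at least $|J|/2$ on $\pd\D\setminus\phi^{-1}(5J)$, and $|\phi^{-1}(5J)|\le10|I|$ by \eqref{stop}. Thus $u\ge|J|/2$ on an arc of $\pd U_J$ of length $|I|$. The scale invariant trace inequality $\inf_{t\in\R}\int_{\pd U_J}|u-t|\lesssim\int_{U_J}|\nabla u|$ now gives
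\begin{equation}\label{cross}
\int_{T_J}|Df|\gtrsim|I|\,|J|.
\end{equation}
Summing over $J\in\mathcal J_d$ proves the claim.

\subsection*{Step 3: Jensen's inequality}
Remove from $T_d$ the points where $|Df|<\lambda/M$ or $\det Df>M\lambda|Df|$. By \eqref{three} they contribute $\lesssim\lambda m_d/M$ to $\int|Df|$, so \eqref{three} remains true if $M$ is a large constant. Shrinking $T_d$ further, we arrange that $\int_{T_d}|Df|\sim\lambda m_d$. On $T_d$ the triple $(|Df|,1,\det Df)$ now lies in $\mathcal C(\lambda,M)$. With a large constant $C$, put
$$\sigma_d=\frac{|T_d|}{Cm_d},\qquad\tau_d=\frac1{C\lambda^2m_d}\int_{T_d}\det Df,\qquad g_d=G(\lambda,\sigma_d,\lambda^2\tau_d).$$
Then $\sigma_d,\tau_d\in(0,1]$, and Lemma \ref{lG} gives
\begin{equation}\label{jensen}
\sum_dm_dg_d\lesssim\sum_d\int_{T_d}W(Df)\le\E_W(f).
\end{equation}

\subsection*{Step 4: summation}
By the second estimate in \eqref{three}, the sum of $\sigma_d$ over those $d$ for which $m_d$ lies between two consecutive powers of two is $\lesssim1$. With $\delta=1/(2\kappa)$ it follows that $\sum_{d\le n}\sigma_d(m_n/m_d)^\delta\lesssim1$.

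We now test the infimum defining $\Psi_W(\Lambda^{-n})$. For $d_0\le d\le n$ and the indices in $(k(d-1),kd]$, use $\tau_d$ and a small constant multiple of $\sigma_d(m_n/m_d)^\delta$. For the smaller indices use fixed values. By Lemma \ref{lG}(a),
$$\Psi_W(\Lambda^{-n})\lesssim C(d_0)+\sum_{d=d_0}^n(m_d/m_n)^{1/2}g_d.$$
Let $Z_n$ be the union of the sets $\phi^{-1}(\overline J)\times\phi^{-1}(\overline J)$ over the components $J$ of $E_n$. These sets decrease and have measure $m_n\to0$. Outside $Z_n$ the difference quotient of $\phi$ is $\gtrsim\Lambda^{-n}$. Since $\sum_{n\ge d}(m_n-m_{n+1})m_n^{-1/2}\le2m_d^{1/2}$, we obtain from \eqref{doubling} and \eqref{jensen} that
$$\mathcal I\lesssim C(d_0)+\sum_{n\ge d_0}(m_n-m_{n+1})\Psi_W(\Lambda^{-n})\lesssim C(d_0)+\sum_dm_dg_d<\infty.$$

\subsection*{Step 5: the second integral}
As $f$ need not be invertible, we cannot appeal directly to symmetry. Carry out Step 1 with $\phi$ in place of $\phi^{-1}$, so that the arcs $J$ lie in the source and $I=\phi(J)$. Let $U_J$ be the disk of radius $20|I|$ about the midpoint of $I$, and set
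$$T_J=\{z\in\D:\ |z-c_J|\text{ is a good radius and }f(z)\in U_J\}.$$
These sets are again disjoint. For a good radius $\rho$, the crosscut $\{z\in\D:|z-c_J|=\rho\}$ ends in $5J$, on opposite sides of $J$. The images of its endpoints are $\gtrsim|I|$ apart and within $10|I|$ of the midpoint of $I$. So its image has length $\gtrsim|I|$ inside $U_J$. Since $f$ is locally absolutely continuous on almost all of these crosscuts, integration in $\rho$ gives \eqref{cross}.

Using \eqref{area}, we obtain \eqref{three} with the roles of $|T_d|$ and $\int_{T_d}\det Df$ exchanged. Step 3 then applies with the cone $\mathcal C(1/\lambda,M)$, and by \eqref{sym} it gives \eqref{jensen} for $G^*$. Step 4 yields $\mathcal I^*<\infty$. This completes the proof of Theorem \ref{main}. \qed

\section{Arbitrary Jordan domains, Theorems \ref{jordan} and \ref{hyp}}\label{s4}

We are now in case (B), and we identify dyadic arcs with dyadic intervals. By the Koebe theorem, $\ell_J\sim|J|\,|R'(z_J)|$ and $\ell_c\sim\ell_{J(c)}$, and neighboring intervals have comparable $\ell_J$. Thus \eqref{dual} is equivalent to each of
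\begin{equation}\label{dual2}
\sum_J\ell_J^{\,2-r}|\psi^{-1}(J)|^r<\infty,\qquad\sum_J\ell_J^{\,2-r}|H(J)|^r<\infty.
\end{equation}

The weight $|R'|^{2-r}$ can be very irregular. In the next lemma we avoid this difficulty by using only radii along which it varies slowly. This suffices because the boundary map is monotone.

\begin{lemma}\label{linverse}
If $\phi^{-1}$ has a continuous extension $h\in W^{1,r}(\Omega,\C)$, then \eqref{dual} holds.
\end{lemma}

\begin{proof}
The function $\log R'$ has Bloch seminorm at most $6$. For a Bloch function $g$, Makarov's inequality \cite{Ma}, \cite[Theorem 8.9]{Po} gives
$$\int_{\pd\D}|g(\rho\zeta)-g(0)|^4\,|\mathrm d\zeta|\lesssim\|g\|_{\mathcal B}^4\Big(\log\frac1{1-\rho^2}\Big)^2.$$
Apply it after a M\"obius transformation that takes $0$ to $z_J$. The geodesic from $z_J$ to $e(y,0)$, $y\in J$, stays at bounded hyperbolic distance from the radius, and on $J$ the harmonic measure at $z_J$ is comparable to normalized length. Hence
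$$\frac1{|J|}\int_J\big|\log R'(e(y,2^{-k}|J|))-\log R'(z_J)\big|^4\od y\lesssim(k+1)^2,\qquad k\ge0.$$
Let $\gamma=(r-1)/2$. Apply Chebyshev's inequality at the levels $C+\ez k$, with $\ez$ small and $C$ large, and sum over $k$. We find a set $J^\circ\subset J$ of measure at least $|J|/2$ such that
\begin{equation}\label{goodray}
|R'(z_J)|^{2-r}\lesssim(|J|/v)^{\gamma/2}\,|R'(e(y,v))|^{2-r}\qquad\text{for }y\in J^\circ,\ 0<v\le|J|.
\end{equation}

Let $u=h\circ R\circ e$, so that $u(y,0)=e^{2\pi i\psi^{-1}(y)}$. Let $J_\pm$ be the two neighbors of $J$. For all but finitely many $J$, the monotonicity of $\psi$ gives $|\psi^{-1}(J)|\lesssim|u(y_+,0)-u(y_-,0)|$ whenever $y_\pm\in J_\pm$. Join these points by two vertical segments and a horizontal one at a height in $(|J|/2,|J|)$. Averaging over the height and over $y_\pm\in J_\pm^\circ$, we get
$$|\psi^{-1}(J)|\lesssim\frac1{|J|}\int_{\Gamma_J}|Du|,\qquad\Gamma_J=\big((J_-^\circ\cup J_+^\circ)\times(0,|J|)\big)\cup\big(3J\times(|J|/2,|J|)\big).$$
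The estimate \eqref{goodray} holds on all of $\Gamma_J$. As $\gamma<r-1$, H\"older's inequality yields
$$\ell_J^{\,2-r}|\psi^{-1}(J)|^r\lesssim|R'(z_J)|^{2-r}\int_{\Gamma_J}|Du|^r\Big(\frac v{|J|}\Big)^\gamma\lesssim\int_{\Gamma_J}|Du|^r|R'\circ e|^{2-r}\Big(\frac v{|J|}\Big)^{\gamma/2}.$$
A point $(y,v)$ lies in at most three sets $\Gamma_J$ of each generation, and only if $|J|\ge v$. So the sum over $J$ is $\lesssim\int|Du|^r|R'\circ e|^{2-r}\lesssim\int_\Omega|Dh|^r$.
\end{proof}

\begin{lemma}\label{lforward}
Let $\mathcal L_I=\sum_{I(c)=I}\ell_c$. If \eqref{douglas} holds, then $\sum_I|I|^{2-p}\mathcal L_I^p<\infty$.
\end{lemma}

\begin{proof}
For a given $I$, the numbers $b_c\sim|\psi(S_c)|$ with $I(c)=I$ are bounded away from zero. By \eqref{count} there are only finitely many such cells. So it suffices to consider short intervals $I$.

Let $I(c)=I$. Split $S_c$ into two parts whose images have equal length. Let $S'$ be the longer part. Let $S''$ be the interval of length $|S_c|$ at distance $|S_c|$ from $S_c$, on the side opposite to $S'$. For $(x,x')\in Z_c:=S'\times S''$ we have
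$$|\psi(x)-y_c|\lesssim b_c,\qquad b_c/2\le|\psi(x)-\psi(x')|\le1/2.$$
Thus the hyperbolic geodesic of $\D$ between $e(\psi(x),0)$ and $e(\psi(x'),0)$ contains an arc of length $\sim b_c$ at bounded hyperbolic distance from $e(y_c,b_c)$. The image of this arc under $R$ has length $\sim\ell_c$. By \eqref{count}, these arcs have bounded overlap as $c$ runs through the cells with $I(c)=I$.

By the Gehring--Hayman theorem \cite{GH}, \cite[Theorem 4.20]{Po}, the length of a hyperbolic geodesic of $\Omega$ is at most an absolute constant times the internal distance of its endpoints. Writing $\Delta(x,x')=d_\Omega(\phi(e^{2\pi ix}),\phi(e^{2\pi ix'}))$, we conclude that
$$\sum_{I(c)=I}\ell_c\mathbf 1_{Z_c}(x,x')\lesssim\Delta(x,x').$$
Each $Z_c$ has measure $\sim|I|^2$ and lies in $Z_I=\{(x,x')\in CI\times CI:|x-x'|\ge|I|/2\}$. Integration and H\"older's inequality give
$$|I|^{2-p}\mathcal L_I^p\lesssim\iint_{Z_I}\frac{\Delta(x,x')^p}{|x-x'|^p}\od x\od x'.$$
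The sets $Z_I$ have bounded overlap, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jordan}]
Let $f$ be as in (i). Then $\det Df>0$ almost everywhere, so $f$ has finite distortion. By \cite[Theorem 1.2]{HK}, its inverse belongs to $W^{1,1}_{\rm loc}$ and has finite distortion. We have $|F^{-1}|=|F|/\det F$ and $s(1-r/p)=r-1$. The area formula and Young's inequality therefore give
$$\int_\Omega|Df^{-1}|^r\le\int_\D|Df|^r(\det Df)^{1-r}\le\int_\D W_{p,s}(Df).$$
This proves (ii). By Theorem \ref{old2} and Lemma \ref{linverse}, (ii) implies (iii).

Assume (iii). For $AB\le L^2$ we have
\begin{equation}\label{Gps}
G(L,A,B)=L^pA^{1-p}+A^{1+s}B^{-s}.
\end{equation}
The two terms agree for $A=A_*:=(L^pB^s)^{1/(p+s)}$, and their common value is then $L^rB^{1-r}$. Consequently, for $A_0B\le L^2$,
\begin{equation}\label{balance}
G(L,\min\{A_0,A_*\},B)\le2L^pA_0^{1-p}+2L^rB^{1-r}.
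\end{equation}
Let $\mathcal A_J=\sum_{J(c)=J}a_c$. By \eqref{count} and \eqref{H} this sum is dominated by a geometric series, and $\mathcal A_J\lesssim|H(J)|$. For a cell $c$ with $I(c)=I$ and $J(c)=J$, set
$$\tau_c=a_c/\mathcal A_J,\qquad\sigma_c=\min\{\ell_c/\mathcal L_I,\ A_*/a_c^2\},$$
where $A_*$ corresponds to $L=a_c\ell_c$ and $B=\tau_c\ell_c^2$. Then \eqref{pack} holds, and \eqref{balance} gives
$$G(a_c\ell_c,\sigma_ca_c^2,\tau_c\ell_c^2)\lesssim|I|^{2-p}\mathcal L_I^{p-1}\ell_c+\ell_J^{\,2-r}\mathcal A_J^{r-1}a_c.$$
The sum over all cells is $\lesssim\sum_I|I|^{2-p}\mathcal L_I^p+\sum_J\ell_J^{\,2-r}|H(J)|^r$. This is finite by Lemma \ref{lforward} and \eqref{dual2}. Proposition \ref{pext} gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ogden}]
We may assume that $W=W_{p,s}+\det^m$. This adds the term $A^{1-m}B^m$ to \eqref{Gps}. We compute the profiles, writing $\lambda=2^{-d}$.

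By Young's inequality, $G(\lambda,\sigma,\lambda^2\tau)\ge\lambda^r(\lambda^2\tau)^{1-r}\ge\lambda^{2-r}$. This bound is attained up to a constant for $\tau=1$ and $\sigma=\frac12\lambda^{(p+2s)/(p+s)}\le\lambda/2$. Similarly $G(\lambda,\lambda^2\t\kern0pt{}\!\!\mbox{},\sigma)$ is to be replaced, by \eqref{sym}, with
$$G^*(\lambda,\sigma,\lambda^2\tau)\sim G(\lambda,\lambda^2\tau,\sigma)\ge\lambda^{2-p},$$
and this bound is attained up to a constant for $\tau=1$ and $\sigma=\lambda^2/2$. In both cases the chosen $\sigma$ have sum at most $1$ over $d$. In both cases also $B\le A\le L$, so the added term is at most $L^pA^{1-p}$. Thus
$$\Psi_W(2^{-N})\sim\sum_{d=0}^N2^{d(r-2)},\qquad\Psi_{W^*}(2^{-N})\sim\sum_{d=0}^N2^{d(p-2)},$$
and the same holds for $W_{p,s}$. By Theorem \ref{main}, the two energies admit the same boundary values. In a Lipschitz domain $d_\Omega$ is comparable to the Euclidean distance. The claim now follows from Theorem \ref{jordan}(ii), Theorem \ref{old2} and Gagliardo's trace theorem.
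\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Since $q>q_0>1$, Theorems \ref{old1} and \ref{old2} give \eqref{douglas}. For a dyadic interval $J$ of length $2^{-k}$, write $k(J)=k$. The disks about the points $R(z_J)$ with radii a small fixed multiple of $\ell_J$ are disjoint. On them $h_\Omega(\cdot,z_0)\sim k(J)$ when $k(J)$ is large. Therefore $\sum_J\ell_J^2k(J)^q<\infty$. Summing over $k(J)\ge1$, H\"older's inequality gives
$$\sum_J\ell_J^{\,2-r}|\psi^{-1}(J)|^r\le\Big(\sum_J\ell_J^2k(J)^q\Big)^{1-r/2}\Big(\sum_J|\psi^{-1}(J)|^2k(J)^{-q/q_0}\Big)^{r/2}.$$
The numbers $|\psi^{-1}(J)|^2$ of one generation have sum at most $1$, so the last series is at most $\sum_kk^{-q/q_0}<\infty$. Thus \eqref{dual} holds, and Theorem \ref{jordan} applies.
\end{proof}

\section{Counterexample, Theorem \ref{counterex}}\label{s5}

Here $1<r<2$, so that $1/(r-1)>1$. Let $x_0=e^{-3}$ and consider the outward cusp
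$$\Omega=\{x+iy:\ 0<x<x_0,\ |y|<w(x)\},\qquad w(x)=\Big(x\log\frac1x\Big)^{1/(r-1)}.$$

\begin{proof}[Proof of Theorem \ref{counterex}]
The hyperbolic distance is comparable to the quasihyperbolic one. The function $w$ is increasing and Lipschitz, and $\dist(x+iy,\pd\Omega)\sim w(x)-|y|$ for $x\le x_0/2$. Let $z_0=x_0/2$. Moving first along the real axis and then vertically, we get for $x\le x_0/2$ that
$$h_\Omega(x+iy,z_0)\lesssim\int_x^{x_0}\frac{\mathrm dt}{w(t)}+\log\frac{w(x)}{w(x)-|y|}\lesssim\frac x{w(x)}+\log\frac{w(x)}{w(x)-|y|}.$$
The logarithmic term is integrable to every power. So is $h_\Omega(\cdot,z_0)$ on the Lipschitz part $x>x_0/2$. Since $q_0-1=2(r-1)/(2-r)$, the remaining term contributes
$$2\int_0^{x_0}x^{q_0}w(x)^{1-q_0}\od x=2\int_0^{x_0}\Big(\log\frac1x\Big)^{-2/(2-r)}\frac{\mathrm dx}x<\infty.$$
Hence $h_\Omega(\cdot,z_0)\in L^{q_0}(\Omega)$.

Choose a parametrization $\phi$ such that, for small $x$,
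$$\phi^{-1}(x\pm iw(x))=-e^{\mp i\theta(x)},\qquad\theta(x)=\Big(\log\log\frac1x\Big)^{-1/r}.$$
Let $h$ be a continuous Sobolev extension of $\phi^{-1}$. For almost every small $x$, H\"older's inequality on the vertical segment gives
$$\int_{-w(x)}^{w(x)}|Dh(x+iy)|^r\od y\gtrsim\theta(x)^rw(x)^{1-r}=\frac1{x\,\log\frac1x\,\log\log\frac1x}.$$
The right-hand side is not integrable at $0$, so $h\notin W^{1,r}(\Omega,\C)$. By Theorem \ref{jordan}, $\phi$ has no homeomorphic extension of finite $W_{p,s}$-energy.
\end{proof}

\end{document}
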